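# Finitely many excluded minors for Hermitian delta-matroids over GF(4) and for vf-safe delta-matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brijder and Hoogeboom proved that delta-matroids represented by Hermitian matrices over GF(4) are vf-safe. We prove that the converse holds up to finitely many obstructions, and that both classes have finitely many excluded minors. For the Hermitian class, this extends Rota's conjecture for GF(4) from matroids to delta-matroids. We also determine the vf-safe matroids exactly, proving a conjecture of Brijder and Hoogeboom.

## 1. Introduction

A *set system* D consists of a finite set E and a nonempty family of *feasible* subsets. The *twist* at e replaces each feasible set F by F△{e}. *Loop complementation* at e toggles the feasibility of F∪{e} for each feasible F not containing e. A set system is *vf-safe* if every sequence of these operations gives a delta-matroid.

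*Minors* are obtained by deletion and contraction. *3-minors* also allow a third operation: loop complementation at e followed by contraction of e. Matroids are described by their bases.

Write ā = a² for a ∈ F₄. Call D *Hermitian* if it is a twist of the system of nonsingular principal submatrices of a matrix A over F₄ with Āᵀ = A. These are the delta-matroids "inv-representable over GF(4)" of [BH1].

### Previous results

- The main theorem of [BH1] says that the Hermitian class is closed under twist and loop complementation, so its members are vf-safe. A matroid is Hermitian if and only if it is quaternary [BH1, §4]. Hence quaternary matroids are vf-safe.
- Bonin, Chun and Noble [BCN] found the excluded *3-minors* for vf-safety. For ordinary excluded minors, they report that computer search gives many examples with apparently little structure.
- Excluded minors are known for binary delta-matroids [BD], binary tight 3-matroids [Br], and quaternary matroids [GGK, GOVW].
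- Al Ahmadieh and Vinzant [AV] characterized Hermitian determinantal polynomials by a global factorization condition (Proposition 2.3 below).
- Brijder and Hoogeboom found five excluded minors for vf-safe matroids and conjectured that there are no others [BH2, BH3].

To my knowledge, that conjecture was open, as was the finiteness of the excluded minors for either class of delta-matroids.

### New results

**Theorem A.** There is a computable constant N such that a set system is Hermitian if and only if all its 3-minors with at most N elements are Hermitian. In particular, a vf-safe delta-matroid is Hermitian unless it has one of finitely many 3-minors.

**Theorem B.** Within the class of all delta-matroids, each of the following classes has finitely many excluded minors:

1. the Hermitian delta-matroids;
2. the vf-safe delta-matroids.

**Theorem C.** For a matroid M, the following are equivalent.

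1. M is vf-safe.
2. M has no minor isomorphic to U₂,₆, U₄,₆, P₆, F₇⁻ or (F₇⁻)\*.
3. M can be built by direct sums and 2-sums from quaternary matroids, minors of S(5,6,12), and copies of P₈″.

The bounds in Theorems A and B come from Ramsey's theorem and are very large. We do not list those obstructions. The proofs of these two theorems do not use [GGK], so Theorem B also gives a new proof that the quaternary matroids have finitely many excluded minors.

Section 3 shows that a large vf-safe delta-matroid has an element that can be removed without losing any 3-minor on a prescribed small set. This makes certain simplicial complexes simply connected, which lets us glue local factorizations in Section 4. Section 5 passes from 3-minors to minors, and Section 6 proves Theorem C.

## 2. Set systems as multilinear forms

A *form* on E is a polynomial in variables $x_e,y_e$ ($e\in E$) that is homogeneous of degree one in each pair $(x_e,y_e)$. Forms have coefficients in F₂ unless stated otherwise. A polynomial is *multiquadratic* if it is homogeneous of degree two in each pair.

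Put $x_F=\prod_{e\in F}x_e$, and define $y_F$ likewise. We identify a set system with the nonzero form
$$f=\sum_{F\text{ feasible}}x_F\,y_{E-F}.$$
Twisting at e swaps $x_e$ and $y_e$. Loop complementation substitutes $x_e+y_e$ for $y_e$. These operations generate $GL_2(\mathbb F_2)^E$, and forms in the same orbit are called *equivalent*.

Let P = {0, 1, ∞} denote the vectors (x,y) = (0,1), (1,1), (1,0), in that order. The group $GL_2(\mathbb F_2)$ permutes them arbitrarily. An *assignment* σ is a function from a subset of E to P, regarded as a set of pairs (e,a). Substituting its values into a polynomial f gives f|σ, a *specialization of f to* E − dom σ.

The three specializations of a form f at e sum to zero. If f ≠ 0, at most one of them vanishes, and in that case the other two agree. Thus:

- the 3-minors of f are its nonzero specializations;
- the minors of f are its nonzero specializations using only the values 0 and ∞.

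Call a form *safe* if it is zero or vf-safe. We also count zero as Hermitian. In this language, the main theorem of [BCN] reads as follows.

> A form is safe if and only if none of its specializations is equivalent to $\Gamma=x_1x_2x_3+y_1y_2y_3$.

So safety is preserved by specialization, and $x_W+y_W$ is unsafe when |W| ≥ 3.

By [BH1], Hermitian forms are safe and are closed under equivalence. They are also closed under specialization. Indeed, if f|σ ≠ 0, extend σ to a point of $P^E$ where f is nonzero. After an equivalence, this is the all-0 point, so ∅ is feasible. A principal pivot then represents f without a twist [BH1, §§2–3], and a principal submatrix represents f|σ.

**Lemma 2.1.** A nonzero multiquadratic polynomial over F₄ is nonzero at some point of $P^E$. In particular, any two nonzero forms on E are simultaneously nonzero at some point.

*Proof.* A nonzero binary quadratic has at most two projective zeros. Apply this one coordinate at a time. For the second statement, take the product. ∎

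For distinct i, j, the *Rayleigh difference* $\Delta_{ij}f$ is the determinant of f as a bilinear form in the pairs i and j. It is multiquadratic on E − {i,j}. It is unchanged by equivalences at i and j, and it commutes with equivalences and specializations at other elements.

**Lemma 2.2.** A form f on {1,2,3} is unsafe if and only if $\Delta_{12}f$ is a product of two distinct nonzero linear forms over F₂.

*Proof.* We have $\Delta_{12}\Gamma=x_3y_3$, which gives one direction. Conversely, we may assume $\Delta_{12}f=x_3y_3$. Then $f=x_3p+y_3p'$, where p and p′ are singular bilinear forms with nonsingular sum. So $p=\ell_1\ell_2$ and $p'=\ell_1'\ell_2'$, where $\ell_i,\ell_i'$ are independent linear forms in $(x_i,y_i)$. Hence f is equivalent to Γ. ∎

A multiquadratic polynomial is a *norm* if it equals $g\bar g$ for some form g over F₄. Conjugation acts on coefficients.

**Proposition 2.3** (Al Ahmadieh and Vinzant [AV]). A form f is Hermitian if and only if every $\Delta_{ij}f$ is a norm.

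For completeness, the appendix gives a proof over our field.

## 3. An irrelevant element

Lemma 3.4 below is modelled on a lemma of Geelen and Oum for vertex-minors of graphs [GO]. See also [LO] for a related result on connectivity. Our proof cannot use a representation, so we begin with symmetric forms.

Let f be a form on a disjoint union S ∪ W, with |W| = m, that is invariant under permutations of W. Write
$$f=\sum_{J\subseteq W}f_{|J|}\,x_J\,y_{W-J},$$
where $f_0,\dots,f_m$ are forms on S. Specializing an element of W to 0 removes the last term of this sequence, and specializing to ∞ removes the first. Specializing to 1 gives the *difference sequence* $(f_j+f_{j+1})_j$.

Each of the following recurrences, imposed for 0 ≤ j ≤ m−2, is preserved by these three operations:

- (R1) $f_{j+2}=0$;
- (R2) $f_j=0$;
- (R3) $f_{j+2}=f_j$;
- (R4) $f_{j+2}=f_{j+1}+f_j$.

**Lemma 3.1.** Let m ≥ 7.

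(a) The sum of the four solution spaces in $\mathbb F_2^{m+1}$ is direct.

(b) If f is safe and symmetric in W, its sequence satisfies one of (R1)–(R4).

*Proof.* (a) The solution spaces of (R3) and (R4) meet trivially. Every member of their sum satisfies $f_{j+4}+f_{j+3}+f_{j+1}+f_j=0$, so it is zero if it vanishes in positions 2, 3, 4, 5. Solutions of (R1) and (R2) are supported on {0,1} and {m−1,m}, respectively.

(b) First let S = ∅, so that the sequence is a binary word c of length at least 8. Call a word *bad* if its form is unsafe.

The words 1001, 0111 and 1110 are bad. Each gives a sum of two of the forms $x_1x_2x_3$, $y_1y_2y_3$, $\prod_i(x_i+y_i)$, and such a sum is equivalent to Γ. A word is bad if its reversal, its difference word, or a consecutive subword is bad. So $10^k1$ is bad for every k ≥ 2. The following words are also bad, where each arrow takes differences:
$$0010000\to011000\to10100\to1110,\qquad 101100\to11010\to0111.$$

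If c or its difference word contains 111, then that word consists entirely of ones, and (R3) holds. So assume c contains none of 111, 0101, 1010.

If c contains 101, the subsequent letters are forced: 1011, 10110, 101101. The same holds to the left. Thus c is a subword of …110110…, and (R4) holds.

Otherwise the ones of c form at most one run, of length at most two. The word c has length at least 8 and avoids 011000, 0010000 and their reversals. So any such run lies within the first two or the last two positions, and (R1) or (R2) holds.

Now let S be arbitrary. At each point of $P^S$, the resulting word lies in one of the four solution spaces. These evaluations determine f, so f is a sum of four forms, one satisfying each recurrence. If two summands were nonzero, Lemma 2.1 would give a point of $P^S$ where both remain nonzero. By (a), the word at that point would lie in none of the four spaces, a contradiction. ∎

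**Lemma 3.2.** Suppose f is symmetric in W, with m ≥ 2, and satisfies one of (R1)–(R4). Let h be obtained by assigning 1 to all of W. If h ≠ 0, then h is also obtained by a different assignment on W.

*Proof.* Assign a and b to two elements of W and 1 to the others, and call the result φ(a,b). This is symmetric and bilinear in a and b. The sequence φ(0,0), φ(0,∞), φ(∞,∞) satisfies the same recurrence, and
$$h=\varphi(1,1)=\varphi(0,0)+\varphi(\infty,\infty).$$
Under (R1), (R2) and (R4), this equals φ(0,0), φ(∞,∞) and φ(0,∞), respectively. Under (R3) it is zero. ∎

**Lemma 3.3.** For every s there is a computable r(s) ≥ 9 with the following property. Let f be any form on E, let S ⊆ E with |S| ≤ s, and let W₀ ⊆ E − S have at least r(s) elements. Then there is W ⊆ W₀ with |W| = 9 such that assigning 1 outside S ∪ W gives a form symmetric in W.

*Proof.* Colour each J ⊆ W₀ with |J| ≤ 9 by the form on S obtained by assigning ∞ to J and 1 to the rest of E − S. There are at most $2^{2^s}$ colours. Ramsey's theorem gives a 9-set W on whose subsets the colour depends only on |J|. Since the vectors ∞ and 1 form a basis of $\mathbb F_2^2$, symmetry follows. ∎

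**Lemma 3.4.** Let f be safe, and let h be a nonzero specialization of f to S, where |S| ≤ s. For all but fewer than r(s) elements w ∉ S, there are at least two values a such that h is a specialization of f|(w,a).

*Proof.* After an equivalence on E − S, we may assume that the all-1 assignment gives h. Suppose there are r(s) exceptional elements. Apply Lemma 3.3 to them, and then Lemmas 3.1(b) and 3.2. We obtain h by an assignment that gives some exceptional element a value other than 1. This is a contradiction. ∎

**Proposition 3.5.** For every s there is a computable b(s) ≥ s with the following property. Let f be safe on E, with |E| > b(s), and let S ⊆ E with |S| ≤ s. Then there is a pair v = (w,a), with w ∉ S, such that every nonzero specialization of f to S is a specialization of f|v.

*Proof.* Assume f ≠ 0. List its nonzero specializations to S as $h_1,\dots,h_q$, where $q<2^{2^s}$. Put $s_1=s$ and $s_{i+1}=s_i+2r(s_i)$.

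We construct specializations $g_i$ of f to sets $S_i\supseteq S$, with $|S_i|\le s_i$, such that $h_1,\dots,h_i$ are specializations of $g_i$. Start with $g_1=h_1$.

Given $g_i$, choose a specialization g′ of f to $S_i$ that specializes to $h_{i+1}$. Among the specializations of f that specialize to both $g_i$ and g′, let $g_{i+1}$ have a smallest ground set $S_{i+1}$.

Suppose $|S_{i+1}-S_i|\ge2r(s_i)$. Applying Lemma 3.4 twice to $g_{i+1}$, we find an element outside $S_i$ with two values that retain $g_i$ and two values that retain g′. As |P| = 3, some value retains both. This contradicts minimality, so $|S_{i+1}|\le s_{i+1}$.

Take $b(s)=s_{2^{2^s}}$. Then $S_q\ne E$, and any pair in an assignment producing $g_q$ serves as v. ∎

## 4. Proof of Theorem A

### Factoring a norm

Let Q ≠ 0 be a norm. A *root* of Q is a form g over F₄ with $g\bar g=Q$. The irreducible factors of g are forms on the parts of a partition of the ground set.

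By unique factorization, the roots of Q are exactly the forms obtained from g by conjugating some factors and multiplying by an element of $\mathbb F_4^*$. The partition therefore depends only on Q, and we call its parts *blocks*. A block is *complex* if its factor is not proportional to its conjugate.

For a set Y with |Y| ≤ 2, say that a multiquadratic polynomial Q *links* Y if:

- Q ≠ 0;
- for each k ∈ Y, the polynomial $x_k^2+x_ky_k+y_k^2$ is a specialization of Q;
- if Y = {k,l} with k ≠ l, some specialization of Q to Y is not a product, over F₄, of a polynomial in $(x_k,y_k)$ and a polynomial in $(x_l,y_l)$.

**Lemma 4.1.** A nonzero norm Q links a nonempty set Y with |Y| ≤ 2 if and only if Y lies in a complex block.

*Proof.* Let $p=\alpha x_k+\beta y_k$ be the irreducible factor of a root that involves k. The nonzero specializations of Q to subsets of this block are exactly the norms of the nonzero specializations of p.

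A specialization of p to {k} has norm $x_k^2+x_ky_k+y_k^2$ exactly when $\alpha\bar\beta+\bar\alpha\beta$ is nonzero at the chosen point. This polynomial vanishes identically if p is proportional to $\bar p$. Conversely, if it vanishes identically, then $\bar\alpha p=\alpha\bar p$ and $\bar\beta p=\beta\bar p$. One of α, β is nonzero, and that one is not divisible by p. Hence p divides $\bar p$. By Lemma 2.1, Q therefore links {k} exactly when the block of k is complex.

If k and l lie in different blocks, every specialization to {k,l} is a product. Suppose they lie in the same block. Then $\Delta_{kl}p\ne0$, since otherwise p would be reducible by Gauss's lemma. By Lemma 2.1, p specializes to a nonsingular bilinear form on {k,l}. That form is irreducible, so its norm is not a product. ∎

### Gluing

We use the following standard fact. Let K be a simply connected simplicial complex and G an abelian group. Suppose each nonempty face σ carries a set O(σ) on which G acts simply transitively. Suppose also that there are equivariant maps O(σ) → O(τ) for σ ⊆ τ, compatible with composition. Then one can choose elements of all the sets O(σ) compatibly.

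To see this, choose elements at the vertices. Their differences along edges form a 1-cocycle. It is a coboundary, so the choices can be corrected to agree.

**Proposition 4.2.** Let Δ be a multiquadratic polynomial over F₂ on X, with |X| ≥ 2. Assume:

(I) Δ|σ is a norm for every nonempty assignment σ.

(II) For each Z ⊆ X with |Z| ≤ 5, there is v = (w,a) with w ∈ X − Z such that every nonzero specialization of Δ to Z is a specialization of Δ|v.

Then Δ is a norm.

*Proof.* Assume Δ ≠ 0. For |Y| ≤ 2, let $K_Y$ consist of the assignments σ with domain in X − Y such that Δ|σ links Y. This family is closed under taking subsets, so it is a simplicial complex whose vertices are pairs (w,a). It contains the empty face exactly when Δ links Y. We abbreviate $K_{\{k\}}$ and $K_{\{k,l\}}$ to $K_k$ and $K_{kl}$.

**Step 1: connectivity.** Let Z and v be as in (II). Then
$$\sigma\in K_Y,\quad Y\cup\operatorname{dom}\sigma\subseteq Z\quad\Longrightarrow\quad\sigma\cup\{v\}\in K_Y.\tag{1}$$
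Indeed, membership in $K_Y$ is witnessed by nonzero specializations of Δ|σ to subsets of Y; for nonvanishing, use Lemma 2.1. Each witness is obtained through a nonzero specialization of Δ to Z, and that specialization can be obtained using v.

Suppose Δ links Y. By (1), $K_Y$ has a vertex, and any two vertices have a common neighbour. So $K_Y$ is connected.

If moreover |Y| ≤ 1, then every subcomplex on at most four vertices lies in a cone in $K_Y$. Three consecutive edges of a closed walk can therefore be replaced, up to homotopy, by two. Closed walks of length at most three are null-homotopic. So $K_Y$ is simply connected.

**Step 2: a sign at each element.** Suppose Δ links {k}, and let σ be a nonempty face of $K_k$. By (I) and Lemma 4.1, k lies in a complex block of Δ|σ. The roots of Δ|σ fall into two classes, according to their factor involving k, taken up to a scalar. Conjugation swaps the two classes. For σ ⊆ τ in $K_k$, specialization induces a map on classes that commutes with conjugation.

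Gluing with G = ℤ/2 gives signs $\varepsilon_k(\sigma,g)\in\mathbb Z/2$, defined for nonempty $\sigma\in K_k$ and roots g of Δ|σ, with two properties:

(i) For fixed σ, the sign depends only on the factor of g involving k, up to a scalar. It changes when that factor is conjugated.

(ii) The sign is unchanged when σ is enlarged within $K_k$ and g is specialized accordingly.

**Step 3: making the signs agree.** Write k ∼ l if Δ links {k,l}, allowing k = l. For nonempty $\sigma\in K_{kl}$, the elements k and l lie in one complex block of Δ|σ. By (i), the sum $\varepsilon_k(\sigma,g)+\varepsilon_l(\sigma,g)$ is independent of g. By (ii) and the connectedness of $K_{kl}$, it is also independent of σ. Call it $\eta_{kl}$.

Suppose k ∼ l and l ∼ m. Applying (1) with Z = {k,l,m} and σ = ∅ gives a common vertex v of $K_{kl}$ and $K_{lm}$. Then k, l, m lie in one complex block of Δ|v. Hence k ∼ m and $\eta_{km}=\eta_{kl}+\eta_{lm}$.

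So ∼ is an equivalence relation on the elements for which signs were defined. Choose a representative k₀ of each class, and replace $\varepsilon_k$ by $\varepsilon_k+\eta_{kk_0}$ for each k in that class. Properties (i) and (ii) persist, and now all elements of any complex block have the same sign.

**Step 4: scalars.** For nonempty $\sigma\in K_\varnothing$, call a root g of Δ|σ *positive* if $\varepsilon_k(\sigma,g)=0$ for every k in a complex block. By Step 3, positive roots exist, and $\mathbb F_4^*$ acts simply transitively on them.

A nonzero specialization of a positive root is positive. Indeed, if τ ⊇ σ lies in $K_k$, then so does σ, and (ii) applies.

Gluing on $K_\varnothing$ with $G=\mathbb F_4^*$ gives roots $g_\sigma$ that are compatible with specialization. Put $g_\sigma=0$ when Δ|σ = 0. Compatibility still holds.

The values $g_t$, for $t\in P^X$, define a function $P^X\to\mathbb F_4$. Three points differing in only one coordinate share some pair v. The function agrees on them with the form $g_v$, so its three values sum to zero. It therefore agrees everywhere with the unique form g that has the same values on $\{0,\infty\}^X$. Now $g\bar g-\Delta$ vanishes on $P^X$, so it is zero by Lemma 2.1. ∎

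**Proof of Theorem A.** Put N = b(7). Since the Hermitian class is closed under specialization, it suffices to prove the following: if |E| > N and all proper specializations of f are Hermitian, then f is Hermitian.

Such an f is safe, because its three-element specializations are safe. Fix distinct i, j and put $\Delta=\Delta_{ij}f$. Condition (I) follows from Proposition 2.3. Condition (II) follows from Proposition 3.5 with S = Z ∪ {i,j}. So Δ is a norm by Proposition 4.2. As i and j were arbitrary, f is Hermitian by Proposition 2.3. ∎

## 5. Proof of Theorem B

Call a form on E *antipodal* if it equals $x_Fy_{E-F}+y_Fx_{E-F}$ for some F. An antipodal form on three or more elements violates the symmetric exchange axiom, so it is not a delta-matroid.

**Theorem 5.1.** Let 𝒞 be a class of vf-safe delta-matroids closed under 3-minors. Suppose every set system outside 𝒞 has a 3-minor outside 𝒞 with at most s elements. Then every minor-minimal set system outside 𝒞 is antipodal or has fewer than s + r(s) elements.

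Theorem B follows. For the Hermitian class take s = N, by Theorem A. For the vf-safe class take s = 3, by [BCN].

**Lemma 5.2.** Let p be a form on U, and let w ∉ U. If $(x_w+y_w)p+x_wy_U$ is safe, then every monomial of p has at most one x-variable.

*Proof.* Suppose the coefficient of $x_ix_j$ in p is a nonzero form. By Lemma 2.1, we can specialize U − {i,j} so that both this coefficient and $y_{U-\{i,j\}}$ become 1. Put $\ell=x_w+y_w$. The resulting form on {i,j,w} has $\Delta_{ij}=\ell(x_w+c\ell)$ for some c ∈ F₂. It is unsafe by Lemma 2.2, a contradiction. ∎

**Proof of Theorem 5.1.** Let f be minor-minimal outside 𝒞, with |E| ≥ s + r(s). By minimality:

(∗) Every specialization of f that uses a value 0 or ∞ is zero or belongs to 𝒞. In particular, it is safe.

Choose a nonzero specialization h ∉ 𝒞 to a set S with |S| ≤ s. By (∗), only the all-1 assignment produces h. Lemma 3.3 gives a 9-set W such that the all-1 specialization f′ to S ∪ W is symmetric in W. By Lemma 3.2, its sequence $f_0,\dots,f_9$ satisfies none of the four recurrences.

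By (∗) and Lemma 3.1(b), each of $(f_0,\dots,f_8)$ and $(f_1,\dots,f_9)$ satisfies one of the recurrences. These two recurrences must differ. The overlap $(f_1,\dots,f_8)$ satisfies both, so it vanishes by Lemma 3.1(a). Thus
$$f'=f_0\,y_W+f_9\,x_W.$$
Both $f_0$ and $f_9$ are nonzero, since (R1) and (R2) fail.

Let e ∈ S and a ∈ {0,∞}. One of $f_0|(e,a)$ and $f_9|(e,a)$ is zero. Otherwise, by Lemma 2.1, f′|(e,a) would specialize to $x_W+y_W$, contrary to (∗). Neither $f_0$ nor $f_9$ vanishes at both values of a. So one is divisible by $x_e$ and the other by $y_e$. This holds for every e ∈ S, so f′ is antipodal.

Choose a maximal Z ⊇ S ∪ W such that the all-1 specialization of f to Z is antipodal. Suppose there is w ∈ E − Z, and let g be the all-1 specialization to Z ∪ {w}. Twisting preserves the safety assertion in (∗), so we may assume $g|(w,1)=x_Z+y_Z$. Writing p = g|(w,0), we have
$$g=(x_w+y_w)p+x_w(x_Z+y_Z).$$

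Apply Lemma 5.2 to g|(e,0) for each e ∈ Z. It shows that every feasible set of p other than Z has at most one element. Symmetrically, using g|(e,∞), every nonempty feasible set of p omits at most one element of Z. Since |Z| ≥ 3, p is a linear combination of $x_Z$ and $y_Z$.

Both p and $g|(w,\infty)=p+x_Z+y_Z$ are safe, so neither equals $x_Z+y_Z$. They are therefore $x_Z$ and $y_Z$, in some order. Then g is antipodal, contradicting the maximality of Z. Hence Z = E, and f is antipodal. ∎

## 6. Proof of Theorem C

Descriptions of the named matroids are in [Ox] and [GGK]. We use the following theorem of Geelen, Oxley, Vertigan and Whittle [GOVW].

> A 3-connected non-quaternary matroid with none of the five minors in Theorem C is isomorphic to P₈″ or to a minor of S(5,6,12).

Every matroid is built from 3-connected minors by direct sums and 2-sums, so this gives (2) ⇒ (3). Brijder and Hoogeboom formulated their conjecture with this class in mind. As I recall, they also tested the sporadic matroids by computer. The checks below are all by hand.

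**(1) ⇒ (2).** This was found by computer in [BH2]. Here is a direct proof. On a three-element set T, the sum of $\pi=\prod_{e\in T}(x_e+y_e)$ and any monomial form is equivalent to Γ. Assign 1 to all elements outside T.

- For U₂,₆ with any T, the result is $\pi+x_T$.
- For P₆ with T its three-point line, the result is again $\pi+x_T$.
- Let T be a basis of F₇. Its subsets of sizes 0, 1, 2, 3 lie in 28, 12, 4, 1 bases, respectively, so F₇ specializes to π. Relaxing a line to obtain F₇⁻ adds one monomial.

Duality is a twist, so the remaining two matroids are also unsafe.

The implication **(3) ⇒ (1)** follows from [BH1] and the next three lemmas.

**Lemma 6.1.** Safety is preserved by products of forms on disjoint sets. It is also preserved by the operation
$$f\oplus_2g=f|(z,0)\cdot g|(z,\infty)+f|(z,\infty)\cdot g|(z,0),$$
where the ground sets of f and g meet exactly in z. For matroids, these operations are direct sum and 2-sum.

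*Proof.* The form Γ is irreducible. A three-element specialization of a product is zero, reducible, or a specialization of one factor. So it is safe.

In a three-element specialization of $f\oplus_2g$, we may assume that at most one retained element comes from g. If none does, g becomes a linear form in the pair z, and the result is zero or a specialization of f.

If one element e does, g becomes a bilinear form on {z,e}. If that form is singular, the result is zero or reducible. If it is nonsingular, the result is equivalent to a specialization of f, with z renamed e. ∎

**Lemma 6.2.** S(5,6,12) is vf-safe.

*Proof.* Its bases are the 6-sets that are not blocks of the Steiner system. Fix a 5-set T and a subset J ⊆ T. For |J| = 0,…,5, the numbers of 6-sets meeting T exactly in J are 7, 21, 35, 35, 21, 7. The corresponding numbers of blocks are 1, 3, 5, 5, 3, 1. All these numbers are odd, so assigning 1 to any seven elements gives zero.

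A three-element specialization assigns nine values. If three of them are ∞, it is a specialization of a contraction by three elements. That contraction is AG(2,3), which is quaternary and hence safe. If three of them are 0, the dual argument applies, since S(5,6,12) is self-dual.

Otherwise at least five values are 1. Assign five of these first. The resulting form vanishes whenever two more elements are assigned 1. After an equivalence taking 1 to ∞, each of its monomials therefore has at most one x-variable. Specialization preserves this property. On three elements, the property gives $\Delta_{12}\in\{0,y_3^2\}$. Lemma 2.2 finishes the proof. ∎

**Lemma 6.3.** P₈″ is vf-safe.

*Proof.* The matroid P₈ is represented by a cube with one face rotated through 45°, and P₈″ is obtained by relaxing its two square faces. Number the vertices by angle. Then P₈″ has ground set ℤ₈, and its bases are all 4-sets except the eight sets $H_i=\{i\pm1,i\pm2\}$.

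Its proper minors are quaternary [GGK]. So we need only check the all-1 specialization to a triple T = {a,b,c}. Put $y_e=1$ and $x_e=1+u_e$ for e ∈ T. The specialization becomes $\sum_{J\subseteq T}n_Ju_J$, where $n_J$ counts the bases containing J. The counts are:

- $n_\varnothing=62$ and $n_a=31$;
- $n_{ab}=14$ if a − b = ±2, and $n_{ab}=13$ otherwise;
- $n_T=4$ if T lies in some $H_i$, and $n_T=5$ otherwise.

With $u=u_c$, we obtain
$$\Delta_{ab}=1+(n_{ab}+n_{ac}+n_{bc})u+(n_{ac}n_{bc}+n_T)u^2.$$
If the middle coefficient is even, this is a square.

Otherwise T has zero or two pairs of difference ±2. In either case it has a pair of difference 4. By relabelling and rotating, we may take {a,b} = {2,6}. If c is even, then $n_{ac}=n_{bc}=14$ and $n_T=5$. If c is odd, then $n_{ac}=n_{bc}=13$, and T lies in H₀ or H₄, so $n_T=4$. Both cases give the irreducible polynomial 1 + u + u².

By Lemma 2.2, every such specialization is safe. ∎

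This completes the proof of Theorem C.

## Appendix. Proof of Proposition 2.3

Assume f ≠ 0. Both conditions are invariant under twisting, so assume that E = {1,…,n} is feasible, and set every $y_e=1$. Write $X_k=\operatorname{diag}(x_1,\dots,x_k)$. Then f is Hermitian exactly when $f=\det(X_n+A)$ for a Hermitian matrix A over F₄. In that case, the Desnanot–Jacobi identity gives $\Delta_{ij}f=g\bar g$, where g is the (i,j) cofactor.

Conversely, suppose every $\Delta_{ij}f$ is a norm. Let $d_k\in\mathbb F_2[x_{k+1},\dots,x_n]$ be the coefficient of $x_1\cdots x_k$ in f. It is nonzero because E is feasible. We show by induction on k that
$$f=d_k\det(X_k+M)$$
for some Hermitian k × k matrix $M=(m_{ij})$ over $\mathbb F_4(x_{k+1},\dots,x_n)$. The case k = 0 is trivial, and the case k = n is the result.

For the inductive step, put $L=\mathbb F_4(x_{k+2},\dots,x_n)$. Write $d_k=d_{k+1}(x_{k+1}+\mu)$, where $\mu=\bar\mu\in L$, and let $u=1/(x_{k+1}+\mu)$. Each principal minor of M is a coefficient of f, as a polynomial in $x_1,\dots,x_k$, divided by $d_k$. It is therefore a polynomial in L[u] of degree at most one.

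**Removing poles.** Let p ∈ L[u] be monic and irreducible, with valuation ν. If $p=\bar p$, then $\nu(m_{ij})=\nu(m_{ji})$. Since $m_{ij}m_{ji}\in L[u]$, no entry has a pole at p.

Suppose $p\ne\bar p$. Give each arc ij with $m_{ij}\ne0$ the weight $\nu(m_{ij})$. We claim that no directed cycle has negative weight.

Otherwise, let λ < 0 be the minimum mean weight of a cycle. There are real numbers $\theta_i$ with $\nu(m_{ij})+\theta_i-\theta_j\ge\lambda$ on all arcs, and equality holds along some cycle. Take a shortest cycle of equality arcs, with vertex set C. There is no other equality arc inside C. So exactly one term of det M[C] has the least possible valuation λ|C| < 0. This contradicts det M[C] ∈ L[u], and proves the claim.

Hence there are integers $n_i$ with $\nu(m_{ij})+n_i-n_j\ge0$. Replace $m_{ij}$ by $(p/\bar p)^{n_i-n_j}m_{ij}$. This preserves the principal minors and the Hermitian property. It removes all poles at p, and so also at $\bar p$, without affecting other primes. Repeating this finitely often, we may assume that all entries lie in L[u].

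**Adding a row and column.** The entries $m_{ij}$ and $m_{ji}$ have equal degree, and their product has degree at most two. So $M=M_0+uB$, with $M_0$ and B Hermitian over L. All principal minors of B of order at least two vanish.

We claim that $B=\beta\bar\beta^{\mathsf T}$ for some column vector β over L. If the diagonal of B is zero, then B = 0 and we take β = 0.

Otherwise choose i with $B_{ii}\ne0$. The Schur complement of this entry is Hermitian and all its nonempty principal minors vanish, so it is zero. Thus $B=c\bar c^{\mathsf T}/B_{ii}$, where c is column i of B. The coefficient of $\prod_{j\le k,\,j\ne i}x_j$ in f is
$$h=d_{k+1}\big((x_{k+1}+\mu)(x_i+(M_0)_{ii})+B_{ii}\big).$$
So $d_{k+1}^2B_{ii}=\Delta_{i,k+1}h$. This is a specialization of $\Delta_{i,k+1}f$, and hence a norm. Therefore $B_{ii}=\gamma\bar\gamma$ for some γ ∈ L, and β = c/γ proves the claim.

By the Schur complement formula, the Hermitian matrix
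$$\begin{pmatrix}M_0&\beta\\ \bar\beta^{\mathsf T}&\mu\end{pmatrix}$$
satisfies the induction statement for k + 1. ∎
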